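# Coxeter groups with Sierpiński curve or Menger curve boundary: the general case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, in terms of the labelled nerve, all Coxeter systems whose Davis complex has visual boundary homeomorphic to the Sierpiński curve or to the Menger curve. This removes the hyperbolicity assumption from a theorem of Danielski, Kapovich and Świątkowski, and proves a conjecture of Świątkowski. The main step is a characterization of all Coxeter systems with locally connected boundary, in every dimension.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite and with nerve $L$. Let $\Sigma$ be its Davis complex with Moussong's CAT(0) metric, and let $Z=\partial\Sigma$ be the visual boundary. If $W$ is hyperbolic, $Z$ is its Gromov boundary.

For $C\subseteq S$ we use the following notation.

- $L-C$ is the full subcomplex on $S\setminus C$. The set $C$ *separates* if $L-C$ has at least two components.
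- $C^\perp$ is the set of elements of $S\setminus C$ that commute with all of $C$.
- $C_\infty$ is the union of the non-spherical irreducible components of $C$.

The labelled nerve is *unseparable* if no $C$ with $W_C$ finite or two-ended separates. *Planar* means embeddable in $\mathbb R^2$. The number $\operatorname{pcd}(L)$ is the largest $n$ such that $\widetilde H^n(L-\sigma;\mathbb Z)\ne0$ for some spherical, possibly empty, $\sigma\subseteq S$.

Call $C$ a *virtual factor* if $(C_\infty)^\perp$ generates an infinite group. Consider the condition

**(V)** No virtual factor separates.

**Theorem A.** *Let $W$ be irreducible and infinite.*

1. *$Z$ is the Sierpiński curve if and only if $L$ is unseparable, planar, and not a 3-cycle.*
2. *$Z$ is the Menger curve if and only if $L$ is unseparable and non-planar, $\operatorname{pcd}(L)=1$, and (V) holds.*

This covers all Coxeter systems: finite direct factors do not change $Z$, and if there are two infinite factors then $Z$ is neither curve (§8).

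**Theorem B.** *If $W$ is irreducible, infinite and non-affine, then $Z$ is locally connected if and only if (V) holds. For arbitrary $W$, the boundary is locally connected if and only if every infinite non-affine irreducible factor satisfies (V).*

### Previous results

Danielski, Kapovich and Świątkowski [DKS] proved Theorem A for hyperbolic $W$, following partial results in [Sw, DHW, Dan]. In that case virtual factors are spherical, so (V) follows from unseparability.

The best results I know beyond the hyperbolic case assume isolated flats. Haulmark [Hau] gave a sufficient condition for Sierpiński boundary for such groups with planar nerve. Dani, Haulmark and Walsh [DHW] treated Menger boundaries for such groups when they are right-angled with triangle-free defining graph. The first non-hyperbolic Menger examples are due to Haulmark, Hruska and Sathaye [HHS].

For right-angled groups, separating virtual factors are a known obstruction to local connectivity, and Mihalik, Ruane and Tschantz [MRT] gave a sufficient condition for local connectivity. Camp and Mihalik [CaM] obtained a complete criterion for right-angled groups containing no $\mathbb Z^3$. Hruska and Ruane [HR] obtained one for CAT(0) groups with isolated flats. Those results concern every CAT(0) boundary of the groups in question, whereas ours concern the Davis complex.

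### What is new

Theorems A and B place no restriction on labels, flats or the dimension of the nerve. Theorem A implies Conjecture 1.0 of [Sw]. It also shows that, up to finite factors, a Sierpiński boundary forces a planar nerve, as suggested there. Theorem B and Proposition 6.2 answer the questions on local connectivity and on local cut points of locally connected boundaries in [Sw, Remarks 2.2].

**Examples.** Label one edge of $K_{3,3}$ by 3 and the others by 2. This system is irreducible, unseparable and non-planar, with $\operatorname{pcd}=1$. Each side of the bipartition is a separating virtual factor, so $Z$ is not locally connected. Thus (V) cannot be dropped.

Now label a perfect matching of $K_{n,n}$, $n\ge6$, by 3 and the other edges by 2. A separating set contains one side of the bipartition, so Theorem A shows that $Z$ is the Menger curve. This group contains a product of two non-abelian free groups, so it does not have isolated flats.

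## 2. Preliminaries

Constants in $O(\cdot)$ depend only on $(W,S)$. We refer to [Da] for background.

### Walls and residues

The vertex set of $\Sigma$ is $W$, and edges have length 1. Write $d$ for the CAT(0) metric, $\ell$ for the word metric, and $\Lambda X\subseteq Z$ for the limit set of $X\subseteq\Sigma$.

We identify walls with their reflections. A wall $M$ bounds two closed convex half-spaces $H,H'$, and $\Lambda H\cap\Lambda H'=\Lambda M$ is the fixed set of the reflection in $Z$. A geodesic between vertices is followed, monotonically and within distance $O(1)$, by a minimal gallery, that is, a shortest edge path. The walls crossed by an edge path from $v$ with letter set $T$ generate $vW_Tv^{-1}$. We fix a partition of all walls into finitely many *classes* of pairwise disjoint walls [CM, Lemma 2.6].

An edge path is *$q$-ascending* if every step increases $\ell(q,\cdot)$. Such a step also strictly increases $d(q,\cdot)$. Write $u\le_q v$ if there is a $q$-ascending path from $u$ to $v$.

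A *residue* is a coset $R=vW_T$. It spans a convex subcomplex $\Sigma_R$, and its stabilizer is the *parabolic* subgroup $vW_Tv^{-1}$. A wall crosses $R$ exactly when it belongs to this subgroup. The combinatorial projection $\pi_R:W\to R$ preserves the sides of all walls crossing $R$ and takes residues to residues. It is within $O(1)$ of the CAT(0) projection to $\Sigma_R$.

### Essential parabolic subgroups

Call $B\subseteq S$, and the conjugates of $W_B$, *essential* if $B=B_\infty$. By [De] and [Kr, Chapter 3], such a $W_B$ is conjugate to no other standard parabolic subgroup. Its centralizer is $W_{B^\perp}$ and its normalizer is $W_B\times W_{B^\perp}$. We use three consequences.

**(P1)** Pairwise commuting essential parabolic subgroups generate an essential parabolic subgroup, which is their direct product.

**(P2)** If $B$ is essential and $vW_Bv^{-1}$ stabilizes a residue $R$, then every wall separating $v$ from $R$ centralizes $vW_Bv^{-1}$. Indeed, $\pi_R(vW_B)$ has the same stabilizer as $vW_B$, so it lies in $vW_{B\cup B^\perp}$.

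**(P3)** For essential $P$, the pseudometric $d_P(u,v)=d(\pi_Ru,\pi_Rv)$ does not depend on the residue $R$ with stabilizer $P$. It is at most $d(u,v)+O(1)$, and at most the number of walls of $P$ separating $u$ from $v$. Also $d_{P\times Q}^2=d_P^2+d_Q^2$.

For irreducible non-spherical $A$, put
$$\widehat A=A\cup A^\perp\ \text{ if $A$ is affine},\qquad \widehat A=A^\perp\ \text{ otherwise}.$$
The infinite dihedral group counts as affine. For $P=vW_Av^{-1}$, put $P^\perp=vW_{A^\perp}v^{-1}$ and $\widehat P=vW_{\widehat A}v^{-1}$.

A *chain* is a set of walls bounding strictly nested half-spaces. Its *closure* is the smallest parabolic subgroup containing it. The closure of a chain of at least two walls is infinite and irreducible.

**Lemma 2.1.** *There is a constant $N\ge 2$ with the following property. Let $\mathcal C$ be a finite chain of at least $N$ walls, with closure $P$. Among the walls separating two given vertices, at most $N$ meet every wall of $\mathcal C$ and lie outside $\widehat P$.*

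*Proof.* The Grid Lemma of Caprace and Przytycki [CM, Lemma 2.8] concerns two sufficiently long chains such that every wall of one meets every wall of the other. It says that either both chains have the same affine closure, or the middle walls of each centralize the closure of the other. If there were too many walls as in the statement, those in a single class would form a long chain contradicting this. ∎

### Roots

Let $\alpha_s$ be the simple roots, with $\langle\alpha_s,\alpha_{s'}\rangle=-\cos(\pi/m_{ss'})$. A bounded set contains only finitely many roots. A positive root has connected support, and its nonzero coefficients are at least 1 [Br]. For a positive root $\beta$, let $H_\beta^-$ be the side of its wall not containing $1$. If $\langle\beta,\gamma\rangle\le-1$, then $H_\beta^-\cap H_\gamma^-=\varnothing$.

For irreducible non-spherical $A$, the Perron–Frobenius theorem gives a positive combination $\delta_A$ of the $\alpha_s$, $s\in A$, such that
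$$\langle\delta_A,\alpha_s\rangle\le0\quad\text{for all }s\in S,\text{ with equality exactly for }s\in\widehat A.\tag{2.1}$$

## 3. Pushing paths outwards

Throughout §§3–5, $W$ is irreducible, infinite and non-affine, unless stated otherwise.

Suppose we are given residues $R_1,\dots,R_m$, $m\ge1$, with a common vertex $q$. Call a wall *free* if it crosses none of them. For $v\in W$, let $F(v)$ be the set of $s\in S$ such that the wall between $v$ and $vs$ either is not free or separates $v$ from $q$.

**Lemma 3.1.** *There is a constant $N_0\ge1$, depending only on $(W,S)$, such that $F(v)$ is a virtual factor whenever at least $N_0$ free walls separate $q$ from $v$.*

*Proof.* Translate so that $v=1$. Put $C=F(1)_\infty$ and suppose that $C^\perp$ is spherical. We bound the number of positive roots $\beta$ whose wall is free and separates $1$ from $q$.

For such a root, $H_\beta^-$ contains every $R_i$. For $s\in C$, the half-space $H_{\alpha_s}^-$ meets some $R_i$. Hence
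$$\langle\beta,\alpha_s\rangle>-1\qquad(s\in C).\tag{3.1}$$

Suppose first that some such $\beta$ is supported in an affine component $A$ of $C$. The projections of the $R_i$ to $W_A$ lie in $H_\beta^-$. So they are proper, hence finite, residues of $W_A$, and all contain the projection $c$ of $q$. Thus every $H_{\alpha_s}^-$, $s\in A$, comes within $O(1)$ of $c$. In the Euclidean space of $W_A$, the barycentric coordinates of $c$ with respect to the base alcove are therefore bounded above. They sum to 1, so $d(1,c)=O(1)$. This bounds the number of our roots supported in $A$.

Only finitely many roots are supported in $C^\perp$. It remains to bound the positive roots satisfying (3.1) that are supported neither in $C^\perp$ nor in an affine component of $C$. The finite group $W_{C^\perp}$ permutes these roots. Taking one of least height in its orbit, we may assume $\langle\beta,\alpha_s\rangle\le0$ for $s\in C^\perp$.

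For each component $A$ of $C$, (2.1) and (3.1) give $-O(1)\le\langle\beta,\delta_A\rangle\le0$. Consequently $\langle\beta,\alpha_s\rangle=O(1)$ for $s\in C$. Also, the coefficients of $\beta$ outside $C_a\cup C^\perp$ are bounded, where $C_a$ is the union of the affine components of $C$. Write
$$\beta=\sum_{A\subseteq C_a}n_A\delta_A+\beta'+\beta''.$$
Here $\beta''$ is the part supported in $C^\perp$, and the $n_A\ge0$ are maximal subject to $\beta'$ having non-negative coefficients.

The $C_a$-part of $\beta'$ has spherical support and bounded products with the simple roots of $C_a$. Hence $\beta'$ is bounded. Next,
$$0\ge\langle\beta,\beta''\rangle=\langle\beta',\beta''\rangle+\langle\beta'',\beta''\rangle,$$
so $\beta''$ is bounded, since the form is positive definite on $C^\perp$. Finally,
$$1=\langle\beta'+\beta'',\beta'+\beta''\rangle+2\sum_A n_A\langle\beta,\delta_A\rangle,$$
and every term of the sum is non-positive. If $n_A>0$, the connected support of $\beta$ strictly contains $A$, so it contains a letter outside $\widehat A$. Then $\langle\beta,\delta_A\rangle$ is bounded away from 0. Thus the $n_A$ are bounded, and there are only finitely many $\beta$. ∎

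### Generic rays

Call an infinite reduced word *generic* if it is eventually periodic and contains every letter infinitely often.

**Lemma 3.2.** *There is a finite set $\mathcal R$ of generic words, closed under deleting the first letter, such that for all $q,v\in W$ some word of $\mathcal R$ labels a $q$-ascending ray from $v$.*

*Proof.* Take $q=1$. Starting at $v$, run cyclically through $S$, and multiply on the right by the current letter whenever this increases length. The resulting word is infinite and depends only on the cone type of $v$. There are finitely many cone types [BH], so we get finitely many words, all eventually periodic.

Suppose some letter is used only finitely often. By irreducibility, there is such a letter $s$ that does not commute with a letter $s'$ used infinitely often. Let $w$ denote the current element. After the last use of $s$, each step adds a non-negative multiple of a positive root to $w\alpha_s$, and each use of $s'$ raises its height by at least 1. So $w\alpha_s$ becomes and stays positive, and $s$ is used again. This is a contradiction.

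Let $\mathcal R$ consist of all tails of these words. ∎

Let $\mathcal R^+$ be the finite set of reduced words of the form $\rho$ or $s\rho$, with $\rho\in\mathcal R$ and $s\in S$.

**Lemma 3.3.** *There are constants $K\ge1$ and $r_0$ such that every $q$-ascending ray from $v$ with label in $\mathcal R^+$ converges to a point $\xi\in Z$ and has the following properties. Here $H_j$ is the half-space entered at step $j$.*

1. *For $j>K$, the closure $\overline{H_j}$ is a neighbourhood of $\xi$, and $H_j$ misses every proper residue containing $q$.*
2. *If $[v,q]$ and $[v,q']$ have length at least $r_0$ and are within distance 1 at time $r_0$, then $q'\notin H_j$ for $j>K$.*
3. *If $q'\notin H_{K+1}$, then the geodesic ray $[q',\xi)$ passes within $O(1)$ of $v$.*

*Proof.* It suffices to treat one word. Extend the periodic part of the ray to a bi-infinite minimal gallery, translated by some $h\in W$. If $h$ stabilizes a residue $R$, this gallery stays near $R$, so all but finitely many of its walls cross $R$. The walls of one period generate $W$, so $R=W$.

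By [CF, Proposition 4.5], an element of an irreducible infinite non-affine Coxeter group that lies in no proper parabolic subgroup has rank one. So $h$ has north–south dynamics on $\overline\Sigma$ [Ba, III.3], and its axis is contracting [BF]. Put $\xi=h^{+\infty}$.

If $M$ is a wall of the periodic gallery, the walls $h^nM$ are distinct. By local finiteness of walls, $h^{\pm\infty}\notin\Lambda M$. Hence, for large $j$, the sets $\overline{H_j}$ are neighbourhoods of $\xi$, and they shrink to $\xi$.

Fix a full period of such indices $i$, and take $K$ so large that $H_j\subseteq H_i$ for all these $i$ and all $j>K$. A residue containing $q$ and meeting $H_j$ is crossed by all walls of that period, so it equals $W$. This proves (1).

Fix one such $i$. Choose $r_0$ so that, from time $r_0$ on, the ray $[v,\xi)$ is at depth greater than 2 in $H_i$. Enlarge $K$ so that geodesics from $v$ to $H_j$, $j>K$, are within 1 of this ray at time $r_0$. If (2) failed, $[v,q]$ would enter $H_i$, although both its ends lie on the other side.

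Finally, since the axis is contracting, points whose projections to the axis tend to $\xi$ must themselves tend to $\xi$. So the projection of the complement of $H_{K+1}$ is bounded in the forward direction. The ray $[q',\xi)$ passes near the projection of $q'$ and then follows the axis. This gives (3). ∎

### Split vertices

Fix an arbitrary *colouring* $f:Z\to\{0,1\}$. Relative to a base vertex $q$, a vertex $v$ *sees* the colours of the endpoints of the $q$-ascending rays from $v$ with labels in $\mathcal R$. Every vertex sees some colour.

Call $v$ *$q$-split* if two $q$-ascending rays from $v$ with labels in $\mathcal R^+$ have endpoints of different colours. If adjacent vertices see different colours, the one nearer to $q$ is split. Hence:

**(S)** An edge path from a vertex seeing 0 to a vertex seeing 1 contains a $q$-split vertex.

**Lemma 3.4 (change of base).** *Let $v$ be $q$-split. Suppose that $q$ and $q'$ lie in a common proper residue, or satisfy the hypothesis of Lemma 3.3(2). Then there is a $q'$-split vertex $v'\ge_q v$ with $\ell(v,v')\le K$.*

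*Proof.* The two rays witnessing that $v$ is split are $q'$-ascending after $K$ steps. Apply (S), with base $q'$, to the union of their first $K$ steps. ∎

The next lemma adapts the fan construction of [MRT].

**Lemma 3.5 (pushing).** *Assume (V). Let $R_1,\dots,R_m$ be proper residues through $q$. Let $v$ be $q$-split and separated from $q$ by at least $N_0$ free walls. For every $t\ge0$ there are vertices $v\le_q v'\le_q y$ such that $\ell(v,v')\le K$, all walls separating $v'$ from $y$ are free, $y$ is $q$-split, and $d(v,y)=t+O(1)$.*

*Proof.* Subsets of virtual factors are virtual factors, and $S$ is not one. So by (V), if $F$ is a virtual factor, then $L-F$ is nonempty and connected, and each $s\in F$ has a neighbour in $L-F$. By Lemma 3.1 this applies to $F(u)$ for every $u\ge_q v$.

Let $\sigma$ be the union of the first $K$ steps of the two witnessing rays. Let $\Omega$ be the set of vertices reachable from $\sigma$ by $q$-ascending paths that cross only free walls. By Lemma 3.3(1), $\Omega$ contains both rays. Starting with $\sigma$, we modify a path in $\Omega$ joining the tails of these rays.

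Choose an occurrence on the path of a vertex $u$ minimizing $d(v,u)$, and suppose $d(v,u)<t$. If $u$ is an endpoint, first prolong the path by one step along its ray. By minimality, both neighbours of $u$ on the path lie above $u$ for $\le_q$.

If one of these neighbours is $us$ with $s\in F(u)$, choose $s'\notin F(u)$ adjacent to $s$ in $L$. Replace the edge $(u,us)$ by the rest of the polygon $uW_{\{s,s'\}}$. Every wall of this polygon, except that of $(u,us)$, is free. Indeed, taking $q=1$, the support of its root contains the support of $u\alpha_{s'}$. Each new vertex is thus reached from $u$ or from $us$ by ascending through free walls, and lies in $\Omega$.

We may now assume that the neighbours are $ua$ and $ub$ with $a,b\notin F(u)$. Join $a$ to $b$ by an edge path in $L-F(u)$. Each edge $\{s,s'\}$ of it gives a polygon $uW_{\{s,s'\}}$ with lowest vertex $u$ and all walls free. Replace $ua,u,ub$ by the path that runs around these polygons avoiding $u$.

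This removes one occurrence of $u$, and adds only vertices within $O(1)$ of $u$ that are strictly farther from $v$. After finitely many such operations, the whole path lies at distance $t+O(1)$ from $v$. By (S) it contains the required vertex $y$. ∎

## 4. Almost radial steps

Lemma 3.5 moves split vertices outwards efficiently for the word metric. In the presence of flats, this does not control their direction in the CAT(0) metric. The following proposition provides that control, with a polynomial bound.

**Proposition 4.1.** *Assume (V). There is an integer $\mu\ge1$ with the following property. For every colouring, every $\lambda\ge2$, and every $o$-split vertex $x$ with $d(o,x)\ge\lambda^\mu$, there is an $o$-split vertex $y$ with*
$$1\le d(x,y)\le\lambda^\mu,\qquad d(o,y)\ge d(o,x)+(1-1/\lambda)\,d(x,y).$$

The idea is that, on a suitable scale, $[o,x]$ approaches $x$ through a product of irreducible residues. We push away from the factors in the proportions given by that geodesic.

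*Proof.* Suppose there is a counterexample for every $\mu$, and take their ultraproduct over a nonprincipal ultrafilter. We get a counterexample $(f,\lambda,o,x)$ in the ultrapower, with $\mu$ infinite. By Łoś's theorem, the preceding lemmas hold there with the same constants. Induction and the least number principle hold for internal sets.

Call a number *moderate* if it is at most $\lambda^n$ for some standard integer $n$. Moderate numbers are closed under sums and products, and $\lambda^\mu$ is not moderate. It suffices to find $y$ as in the statement at moderate distance from $x$.

**Step 1: the incoming direction.**

Take a minimal gallery $x=x_0,x_1,\dots,o$ following $[x,o]$. Let $M_n$ be its $n$-th wall. Mark its $n$-th edge with its letter and the class of $M_n$. Call a mark *persistent* if it occurs at arbitrarily large moderate indices.

There are finitely many marks. So there are a moderate $a$ and a non-moderate $b$ such that only persistent marks occur for $a<n\le b$. Put $p=x_b$, and translate so that $p=1$.

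Let $T$ be the set of letters in persistent marks, with irreducible components $A_1,\dots,A_k$. Put $P_i=W_{A_i}$. The vertices $x_a,\dots,x_b$ lie in $W_T=P_1\times\dots\times P_k$. The walls $M_n\in P_i$ with $a<n\le b$ fall, according to class, into chains, which we call the *$i$-chains*. Each has walls of arbitrarily large moderate index. In particular every $P_i$ is infinite.

*Claim. Beyond any moderate index, each $i$-chain $\mathcal C$ has a subchain of standard finite size at least $N$, with moderate indices and with closure $P_i$.*

Strictly nested parabolic subgroups have different ranks. So for moderate $n$, there is a largest closure $P(n)$ of a standard finite subset of $\mathcal C$ with moderate indices greater than $n$. The groups $P(n)$ decrease with $n$, so they eventually equal some $P\le P_i$.

Choose, in order of increasing moderate index:

- a subchain $\mathcal C_1$ of standard finite size at least $N$, with closure $P$;
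- $2N+1$ disjoint segments of the gallery, each using all letters of $T$;
- a second subchain $\mathcal C_2$ like $\mathcal C_1$.

Let $R$ be a residue with stabilizer $P$. A wall of one of the segments that is not in $P$ separates $R$ from all the gallery edges of $\mathcal C_1$, or from all those of $\mathcal C_2$. It therefore meets every wall of that subchain. By Lemma 2.1, some segment has all its walls in $P\times P^\perp$. These walls generate $W_T$. Since $P_i$ is irreducible and contains $P$, we get $P=P_i$. This proves the claim.

**Step 2: a good starting vertex.**

Define the *type* of a wall $M$ to be $\{i:M\notin W_{\widehat A_i}\}$. Let $n_J(v)$ be the number of walls of type $J$ separating $p$ from $v$.

Since $p$ is within $O(1)$ of $[x,o]$ and infinitely far from $x$, Lemma 3.4 gives a $p$-split vertex $z_0$ with $\ell(x,z_0)\le K$. Consider the $p$-split vertices at moderate distance from $x$ that are separated from $p$ by every wall of nonempty type separating $p$ from $z_0$. Among them choose $z$ maximizing the bounded integer
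$$\sum_{J\ne\varnothing}\min\{N_0,n_J(z)\}.$$
Call $J\neq\varnothing$ *saturated* if $n_J(z)\ge N_0$. Maximality gives:

$(*)$ Suppose a path from $z$ ends at a $p$-split vertex at moderate distance from $x$, and crosses walls of nonempty type only away from $p$. Then every wall it crosses has empty or saturated type.

Let $J_1,\dots,J_m$ be the maximal saturated types. Call $i$ *covered* if it lies in some $J_j$, and let $I_0$ be the set of uncovered indices. Partition the covered indices into possibly empty sets $I_j\subseteq J_j$, $1\le j\le m$.

If $P_i$ is not affine, its walls have type $\{i\}$. All walls of an $i$-chain after the first $K$ then separate $p$ from $z$, so $i$ is covered. Thus $P_i$ is affine for $i\in I_0$.

For covered $i$, choose in each $i$-chain a *screen*: a subchain of at least $N$ walls, with closure $P_i$, all separating $p$ from $z$. In the non-affine case use the Claim. In the affine case, the walls of the chain separating $x$ from $z$ form an initial segment of moderate size. Take the next $N$ walls, or discard the whole chain if fewer remain. Their closure is $P_i$ because proper parabolic subgroups of $P_i$ are finite.

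Let $\mathcal A_i$ consist of the walls in the retained $i$-chains with larger index than the respective screens. These walls separate $p$ from $z$. Fix a moderate $E\ge2$ bounding $a$, $\ell(x,z)$, and the number of walls of $i$-chains outside $\mathcal A_i$ for covered $i$.

Put
$$D=d(p,x_a),\qquad u_i=d_{P_i}(p,x_a)/D,\qquad U_j=\Big(\sum_{i\in I_j}u_i^2\Big)^{1/2}.$$
Then $\sum_i u_i^2=1$. Let $t=\lambda^n\ge E$, where the standard integer $n$ will be chosen at the end, and put $\varepsilon=E+\log t$.

**Step 3: the moves.**

Set $y_0=z$. For $j=1,\dots,m$, apply Lemma 3.5 at $y_{j-1}$ with base $p$, the proper residues $W_{\widehat A_i}$ for $i\in J_j$, and distance $tU_j$. We obtain $y_{j-1}\le_p v_j\le_p y_j$. The walls separating $v_j$ from $y_j$ have type containing $J_j$, hence equal to $J_j$ by $(*)$.

Let $B_j=(\operatorname{supp}v_j^{-1}y_j)_\infty$ and $Q_j=v_jW_{B_j}v_j^{-1}$. Let $\mathcal Y_j$ be the set of walls of $Q_j$ separating $v_j$ from $y_j$. It generates $Q_j$, and contains all but $O(1)$ of the walls separating these vertices. Also $y_j$ is within $O(1)$ of $g_jv_j$ for some $g_j\in Q_j$. We have two commutation relations.

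- *$Q_j$ commutes with $P_i$ if $i\notin J_j$.* The walls of $\mathcal Y_j$ lie in $W_{\widehat A_i}$. They have nonempty type, whereas walls of an affine $P_i$ have empty type. So they lie in $P_i^\perp$.
- *$Q_j$ commutes with $Q_{j'}$ if $j<j'$.* Take $i\in J_j\setminus J_{j'}$. Then $Q_{j'}\le W_{\widehat A_i}$, and the walls of $\mathcal Y_j$ separate $v_{j'}$ from the residue $W_{\widehat A_i}$. Apply (P2).

Next, starting from $y_m$, treat each $i\in I_0$ in turn. The Davis complex of $P_i$ is a Euclidean space, in which we take $p$ as origin. Let $\pi_i$ be the projection to $P_i$. We steer $\pi_i$ towards the target $(1+t/D)\pi_i(x_a)$. Since the associated finite Weyl group is irreducible, there is $\theta<\pi/2$ bounding the angle between any two vectors of a closed Weyl chamber.

Let $v$ be the current $p$-split vertex, and let $\eta$ be the vector from $\pi_i(v)$ to the target. Choose a closed Weyl chamber $\mathcal W\ni\eta$. Choose $p'\in P_i$ so deep in $\pi_i(v)-\mathcal W$ that at least $N_0+K$ walls of each parallel family of $P_i$ separate $p'$ from $v$. Then make three moves:

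1. change base from $p$ to $p'$, by Lemma 3.4;
2. push a distance $|\eta|\cos\theta$, using the single residue $p'W_{A_i^\perp}$;
3. change base back to $p$.

These moves cross walls outside $P_i$ only away from $p$. By $(*)$ they cross no wall whose type contains $i$. So the free walls crossed in the push all lie in $P_i$. The projection $\pi_i$ therefore moves by a vector of length $|\eta|\cos\theta+O(1)$. This vector is within $O(1)$ of $\mathcal W$, since the push ascends from $p'$. The new distance to the target is at most $|\eta|\sin\theta+O(1)$.

After $O(\log t)$ repetitions the distance is $O(1)$. All these moves stay within $O(t)$ of $x$. On that ball $(*)$ is an internal statement, so the induction is legitimate.

Let $y$ be the final $p$-split vertex. Apart from $O(\log t)$ steps, the $j$-th push crosses only walls of $Q_j$, and the steering for $i$ crosses only walls of $P_i$. Hence, for $1\le j\le m$ and $i\in I_0$,
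$$d_{Q_j}(z,y)=tU_j+O(\varepsilon),\qquad d_{P_i}(z,y)=tu_i+O(\varepsilon),\qquad d_{P_i}(p,y)=(D+t)u_i+O(\varepsilon).\tag{4.1}$$

**Step 4: an upper bound for $d(x,y)$.**

By (P1), $Q=\prod_jQ_j\times\prod_{i\in I_0}P_i$ is parabolic. Crossing a wall is left multiplication by its reflection, so $y$ lies within $O(\log t)$ of the orbit $Qz$.

We have $v_j=g_{j-1}\cdots g_1ze_j$ with $e_j$ of bounded length. By commutation, $z^{-1}Q_jz=e_jW_{B_j}e_j^{-1}$. For $i\in I_0$, the walls separating $z$ from $W_{\widehat A_i}$ have nonempty unsaturated types, so there are $O(1)$ of them. As $W_{\widehat A_i}$ normalizes $P_i$, the group $z^{-1}P_iz$ is also a conjugate of $P_i$ by an element of bounded length.

Thus $z^{-1}Qz$ belongs to a fixed finite list of parabolic subgroups. So $z$ is within $O(1)$ of a residue with stabilizer $Q$, and $y$ is within $O(\log t)$ of the same residue. By (P3) and (4.1),
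$$d(x,y)\le d_Q(z,y)+O(\varepsilon)\le t+O(\varepsilon).\tag{4.2}$$

**Step 5: a lower bound for $d(p,y)$.**

Let $i\in J_j$. A wall of $\mathcal Y_j$ that meets a wall of $\mathcal A_i$ has points on both sides of every wall of the corresponding screen, so it meets all of them. It does not lie in $\widehat P_i$. By Lemma 2.1 there are only $O(1)$ such walls. Delete them, for all $i\in J_j$, to obtain $\mathcal Y_j'$.

The walls of $\mathcal A_i$ and of $\mathcal Y_j'$ all separate $p$ from $y$. The former separate $p$ from $z$ and the latter do not. Since they are disjoint, we conclude:

$(**)$ For $i\in J_j$, every minimal gallery from $p$ to $y$ crosses all of $\mathcal A_i$ before any of $\mathcal Y_j'$.

Take such a gallery following $[p,y]$. For covered $i$, let $c_i$ be its first vertex beyond all walls of $\mathcal A_i$. For $i\in I_0$, put $c_i=y$. Let $c_j'$ be the last of the vertices $c_i$, $i\in J_j$. Declare $P_i$ *active* from $p$ to $c_i$, and $Q_j$ active from $c_j'$ to $y$. By Step 3, groups active on a common edge commute.

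Apart from $O(\varepsilon)$ exceptions, every wall separating $p$ from $z$ or from $y$ belongs to some $\mathcal A_i$, to some $\mathcal Y_j'$, or to some $P_i$ with $i\in I_0$.

For covered $i$, the non-exceptional walls in $P_i$ lie in $\mathcal A_i$ or in some $\mathcal Y_j'$ with $i\in J_j$. By $(**)$, none of these separates $c_i$ from $z$. Likewise, the non-exceptional walls in $Q_j$ lie in $\mathcal Y_j'$ or in some $\mathcal A_i$ with $i\in J_j$, and none separates $c_j'$ from $z$. So
$$d_{P_i}(p,c_i)=Du_i+O(\varepsilon)\quad(i\text{ covered}),\qquad d_{Q_j}(c_j',y)=tU_j+O(\varepsilon).\tag{4.3}$$

Give $P_i$ weight $u_i$ and $Q_j$ weight $U_j$. Since $I_j\subseteq J_j$, the squared weights of the groups active on any edge sum to at most 1. Cut the gallery at the vertices $c_i$. For each resulting piece, from $c$ to $c'$, (P3) and the Cauchy–Schwarz inequality give
$$d(c,c')+O(1)\ge\sum_{P\text{ active}}\operatorname{weight}(P)\,d_P(c,c').$$
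Summing over the at most $k+1$ pieces, and using (4.1) and (4.3), we get
$$d(p,y)\ge D\sum_iu_i^2+t\sum_jU_j^2+t\sum_{i\in I_0}u_i^2-O(\varepsilon)\ge d(p,x)+t-O(\varepsilon).\tag{4.4}$$

**Step 6: back to $o$.**

Parametrize $[x,o]$ by arc length as $\gamma$, and write $d(\gamma(\rho),y)=\rho+\kappa(\rho)$. The function $d(\gamma(\rho),y)^2-\rho^2$ is convex, by the CAT(0) inequality. Comparing its difference quotients at 0, and using $|\kappa|\le d(x,y)$, gives
$$\kappa(d(x,o))\ge\kappa(\rho)-\frac{d(x,y)^2}{2\rho}.$$
Take $\gamma(\rho)$ within $O(1)$ of $p$. Then $\rho$ is not moderate, so (4.4) yields
$$d(o,y)\ge d(o,x)+t-O(\varepsilon).$$

The geodesic $[y,o]$ passes within moderate distance of $p$, while $d(y,p)$ is not moderate. So Lemma 3.4 gives an $o$-split vertex $y'$ within $K$ of $y$. For a standard constant $C$ independent of $n$,
$$t-C\varepsilon\le d(o,y')-d(o,x)\le d(x,y')\le t+C\varepsilon.$$
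For large standard $n$ we have $2C\varepsilon\le t/\lambda$. Then $y'$ satisfies the conclusion of the proposition, a contradiction. ∎

## 5. Proof of Theorem B

We use the following property of the cone topology. Every neighbourhood $O\subseteq\overline\Sigma$ of a point $\xi\in Z$ contains a smaller one, any two of whose vertices are joined by an edge path in $O$. To see this, follow the geodesics from these vertices towards $1$ until they are near a fixed distant point of $[1,\xi)$.

### Sufficiency of (V)

Fix a colouring $f$, take $o=1$, and let $x$ be $o$-split with $R=d(o,x)$ large. Apply Proposition 4.1 with $\lambda=R^{1/(2\mu)}$. Put $\tau=d(x,y)\le\sqrt R$ and $R'=d(o,y)$. Then $R'-R\ge\tau/2\ge1/2$ and $R'\le 2R$. The comparison angle $\omega$ at $o$ between $x$ and $y$ satisfies
$$4RR'\sin^2(\omega/2)=\tau^2-(R'-R)^2\le2\tau^2/\lambda.$$
Hence $\omega=O\big((R'-R)R^{-1-c}\big)$, where $c=1/(4\mu)$.

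Iterate this step. Comparing with an integral, the angles sum to $O(R^{-c})$. So the resulting split vertices converge to a point $\eta(x)\in Z$. Moreover $\eta(x)\to\xi$ whenever $x\to\xi\in Z$, uniformly in $f$. By Lemma 3.3(3), the endpoints of the witnessing rays at these vertices also converge to $\eta(x)$. Thus $f$ is discontinuous at $\eta(x)$.

Now let $U$ be a closed neighbourhood of $\xi$ in $Z$. Choose a neighbourhood $O\subseteq\overline\Sigma$ of $\xi$ such that, for any colouring, a split vertex in $O$ forces a discontinuity in $\operatorname{int}U$. Choose a smaller open neighbourhood $O'$ as in the first paragraph, with $O'\cap Z\subseteq\operatorname{int}U$.

Suppose $O'\cap Z$ meets two components of $U$. Since $U$ is compact, it has a partition into closed sets $U_0,U_1$ with points $a_i\in U_i\cap O'$. Let $f$ be 0 on $U_0$ and 1 elsewhere. Then $f$ is continuous on $\operatorname{int}U$. By Lemma 3.3(3), vertices close to $a_i$ see the colour $i$. By (S), $O$ contains a split vertex, a contradiction.

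So the component of $\xi$ in $U$ is a neighbourhood of $\xi$. As this holds for all $\xi$ and $U$, the space $Z$ is locally connected.

### Necessity of (V)

Let $C$ be a separating virtual factor. For $v\notin W_C$, the left descents of the shortest element of $W_Cv$ form a nonempty simplex of $L-C$. Assign to $v$ the component of $L-C$ containing this simplex. Adjacent vertices outside $W_C$ get the same component, because their shortest representatives are equal or one is a prefix of the other. The assignment therefore extends to a locally constant function on $Z\setminus\Lambda W_C$.

For $s\notin C$, take a $1$-ascending ray from $1$ with label $s\rho\in\mathcal R^+$. It never returns to $W_C$, and by Lemma 3.3(1) its endpoint $a_s$ is not in $\Lambda W_C$. The value at $a_s$ is the component of $s$. So the points $a_s$ do not all lie in one component of $Z\setminus\Lambda W_C$.

If $W_C$ is finite, $Z$ is disconnected. Since $W$ is not two-ended, it has infinitely many ends. The compact space $Z$ then has infinitely many components and is not locally connected.

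Otherwise, take $g\in W_{(C_\infty)^\perp}$ of infinite order. It preserves $\Lambda W_C=\Lambda W_{C_\infty}$, and $g^{+\infty}\notin\Lambda W_C$. The vertices $g^{-n}$ lie in a proper residue through $1$. By Lemma 3.3(1) and (3), the rays $[g^{-n},a_s)$ pass uniformly near $1$. Hence $g^na_s\to g^{+\infty}$. If $Z$ were locally connected, the component of $g^{+\infty}$ in $Z\setminus\Lambda W_C$ would be open and $g$-invariant. It would then contain every $a_s$, a contradiction.

### Arbitrary $W$

In general, $Z$ is the join of the boundaries of the infinite irreducible factors, and affine factors contribute spheres. A join $X*Y$ of nonempty compacta is a quotient of $X\times Y\times[0,1]$, and contains $X\times Y\times(0,1)$ as an open set. So it is locally connected exactly when $X$ and $Y$ are. ∎

## 6. Local cut points

In §§6–7, cohomology has coefficients in $\mathbb F_2$, and is Čech cohomology for compacta.

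**Lemma 6.1.** *Each class in $H^1(Z)$ vanishes on $\Lambda H$ for all half-spaces $H$ sufficiently far from $1$.*

*Proof.* By continuity of Čech cohomology, the class extends to a closed neighbourhood of $Z$ in $\overline\Sigma$. If $H$ is far from $1$, this neighbourhood contains the contractible set $\overline H$. ∎

**Proposition 6.2.** *Let $W$ be irreducible and infinite, with $L$ unseparable and not a 3-cycle. Then $Z$ is connected. If $Z$ is locally connected, it has no local cut points.*

*Proof.* Unseparability implies that $W$ is one-ended and does not split over a two-ended subgroup ([Da, Theorem 8.7.2], [MT]). In particular $Z$ is connected.

If $W$ were virtually a surface group, $L$ would be a circle [Da, Theorem 10.9.2]. This is excluded, since the only unseparable circle is the 3-cycle. Papasoglu and Swenson [PS, Theorem 2] show that a one-ended CAT(0) group whose boundary has a cut pair either splits over a two-ended group or is virtually a surface group. So $Z$ has no cut pair.

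Suppose $U$ is a connected open neighbourhood of $\xi$ and $U\setminus\{\xi\}=U_0\sqcup U_1$, with both sets open and nonempty. Both accumulate at $\xi$. Glue the trivial double covers of $U$ and of $Z\setminus\{\xi\}$, interchanging the sheets over $U_1$ only. This gives a double cover of $Z$.

The ray $[1,\xi)$ crosses walls arbitrarily far from $1$. By Lemma 6.1, there is thus a half-space $H$ such that $\xi$ is not in the limit set of its wall, $\Lambda H$ is a neighbourhood of $\xi$, and the cover is trivial over $\Lambda H$. Compare a section over $\Lambda H$ with a constant section over $Z\setminus\{\xi\}$. This gives a locally constant function $\Lambda H\setminus\{\xi\}\to\mathbb F_2$ taking both values near $\xi$.

Let $r$ be the reflection in the wall of $H$. Composing with the folding map $Z\to\Lambda H$ gives a non-constant, locally constant function on $Z\setminus\{\xi,r\xi\}$. So $\{\xi,r\xi\}$ is a cut pair, a contradiction. ∎

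## 7. A Sierpiński boundary forces a planar nerve

An irreducible infinite non-affine Coxeter group acts minimally on its boundary. Indeed, it is non-elementary and contains a rank one element, so [Ham, Theorem 1.1] applies.

**Proposition 7.1.** *If $W$ is irreducible and $Z$ is the Sierpiński curve, then $L$ is planar.*

As in [BK] and [DKS], we identify the peripheral circles with limit sets of residues and cone off their nerves. A direct cohomology computation replaces the use of hyperbolicity.

*Proof.* The group $W$ is infinite, and it is non-affine since $Z$ is not a sphere. Embed $Z$ in $S^2$ in the standard way. The complementary discs form a null sequence. Their boundaries, the *peripheral circles*, are pairwise disjoint and are permuted by every homeomorphism of $Z$.

**(a) No reflection fixes a peripheral circle pointwise.**

Every reflection is conjugate to one in a wall far along a generic ray, so by Lemma 3.3(1) it acts nontrivially on $Z$. Coning over the complementary discs extends it to an involution of $S^2$. If it fixed a peripheral circle pointwise, the extension would fix a disc pointwise. This is impossible for a nontrivial involution, by Newman's theorem.

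**(b) Each peripheral circle $\Gamma$ is the limit set of a unique residue $gW_T$, and the nerve $L_T$ of $W_T$ is a circle.**

If $\Lambda M$ meets $\Gamma$, the reflection in $M$ preserves $\Gamma$. For every other wall, $\Gamma\subseteq\Lambda H\setminus\Lambda M$ for one of its half-spaces $H$. Some class of $H^1(Z)$ is nonzero on $\Gamma$. So by Lemma 6.1, only finitely many of these half-spaces $H$ omit $1$. A ray from $1$ to a point of $\Gamma$ eventually enters those, and leaves none of the others. Hence some vertex lies in all of them. Translate it to $1$.

Let $T'=\{s\in S:s\Gamma=\Gamma\}$ and $T=T'_\infty$. For $s\notin T'$ and $g\in W_{T'}$, the rays from $1$ to $\Gamma$ do not cross the wall of $gsg^{-1}$. These walls bound the union of the chambers of $W_{T'}$. So $\Gamma$ is a $W_T$-invariant circle in $\Lambda W_T$, and $\dim\Lambda W_T\le1$.

If $T$ is irreducible and non-affine, minimality gives $\Gamma=\Lambda W_T$. If $T$ is irreducible and affine, $\Lambda W_T$ is a sphere, and again equality holds. Otherwise $\Lambda W_T=X*Y$, where $X$ and $Y$ are the zero-dimensional boundaries of two irreducible factors. Each factor acts minimally on its boundary, so $\Gamma$ contains $X\times Y\times I$ for a nondegenerate interval $I$. This forces $X$ and $Y$ to be finite, so each has two points, and once more $\Gamma=\Lambda W_T$.

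Thus $W_T$ is a virtual Poincaré duality group of dimension 2 with no finite factor. By [Da, Theorem 10.9.2], $L_T$ is a circle.

Suppose distinct residues $R,R'$ both have limit set $\Gamma$, with $R'\not\subseteq R$. Take a wall $M$ separating a vertex of $R'$ from $R$. Either $M$ separates $R'$ from $R$, or its reflection preserves $R'$ and hence $\Gamma$. In both cases $\Gamma$ lies in the limit sets of both sides of $M$. This contradicts (a).

**(c) Coning off.**

Let $\mathcal T\neq\varnothing$ be the family of sets $T$ occurring in (b). Form $\widetilde L$ from $L$ by attaching a cone over each $L_T$, $T\in\mathcal T$. We show that $\widetilde L\cong S^2$.

Form $X$ from $\Sigma$ by attaching a collar $\Sigma_R\times[0,1)$ along each of the planes $\Sigma_R$ given by (b). There is an exact sequence
$$\cdots\to H_c^n(X)\to H_c^n(\Sigma)\to\bigoplus_RH_c^n(\Sigma_R)\to H_c^{n+1}(X)\to\cdots.$$
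We have natural isomorphisms $H_c^n(\Sigma)\cong\widetilde H^{n-1}(Z)$, and likewise for $\Sigma_R$. So the two middle terms vanish unless $n=2$. For $n=2$, the map between them is $H^1(Z)\to\bigoplus_\Gamma H^1(\Gamma)$. By the sequence of the pair $(S^2,Z)$, this map is injective with cokernel $\mathbb F_2$. Hence $H_c^*(X)$ is $\mathbb F_2$, concentrated in degree 3. It is generated by the cochain dual to any one 3-cell of a collar.

We compute this again by Davis's method [Da, Chapter 8]. Let $\Delta$ and $\Delta_T$ be the Davis chambers of $W$ and $W_T$. After closing the collars, a strict fundamental domain is the contractible complex
$$\Delta'=\Delta\cup\bigcup_{T\in\mathcal T}\Delta_T\times[0,1].$$
Consider its mirrors $\Delta'_s$, $s\in S$, and its outer faces $\Delta_T\times\{1\}$. All nonempty intersections of these sets are contractible, and their nerve is $\widetilde L$.

Let $\operatorname{In}(w)$ be the right descent set of $w$, and let $b_w$ be the indicator function of $wW_{\operatorname{In}(w)}$. For spherical $\sigma$, the $b_w$ with $\operatorname{In}(w)\supseteq\sigma$ form a basis of the finitely supported functions on $W/W_\sigma$, by triangularity with respect to length. The compactly supported cochain complex of $X$ therefore splits as a direct sum over $w\in W$. The $w$-summand is the cochain complex of $\Delta'$ relative to the outer faces and the mirrors $\Delta'_s$ with $s\notin\operatorname{In}(w)$. Thus
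$$H_c^n(X)\cong\bigoplus_{w\in W}\widetilde H^{n-1}\big(\widetilde L-\operatorname{In}(w)\big).$$

The generator can be represented by a 3-cell of a collar in $\Delta'$, so it lies in the summand $w=1$. Therefore $\widetilde L$ has the cohomology of $S^2$, and $\widetilde L-\sigma$ is acyclic for every nonempty simplex $\sigma$ of $L$.

For such $\sigma$, the complex $Y=\bigcup_{s\in\sigma}(\widetilde L-\{s\})$ is acyclic by Mayer–Vietoris. Since $H^n(\widetilde L,Y)\cong\widetilde H^{n-|\sigma|}(\operatorname{Lk}\sigma)$, the link of $\sigma$ in $\widetilde L$ has reduced cohomology $\mathbb F_2$, concentrated in degree $2-|\sigma|$. The links of the cone vertices are circles.

It follows that $\widetilde L$ is two-dimensional, every edge lies in exactly two triangles, and every vertex link is connected. So $\widetilde L$ is a closed surface with the $\mathbb F_2$-cohomology of $S^2$, and hence is $S^2$. Its proper subcomplex $L$ is planar. ∎

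## 8. Proof of Theorem A

**Lemma 8.1.** *If $W$ is irreducible and infinite, and $L$ is planar and unseparable, then (V) holds.*

*Proof.* Suppose $C$ is a separating virtual factor, and put $A=C_\infty$. Unseparability gives $|A|\ge3$. Since $L$ contains no $K_{3,3}$, the non-spherical set $A^\perp$ consists of two nonadjacent vertices $v,w$. Thus $A\subseteq C\subsetneq A\cup\{v,w\}$.

The complete bipartite graph on $A$ and $\{v,w\}$ divides the sphere into quadrilaterals. Each component $Y$ of $L-(A\cup\{v,w\})$ lies in one of them, say with corners $v,a,w,a'$. The neighbours of $Y$ are among these corners, and they separate $Y$ from a third vertex of $A$. If $v$ or $w$ were not a neighbour, the neighbours would generate a finite or two-ended group. So every $Y$ is adjacent to both $v$ and $w$.

By irreducibility there is at least one such $Y$. Hence $L-C$ is connected, a contradiction. ∎

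Two known facts hold for every Coxeter system [Sw, Lemma 1.3 and proof of Lemma 1.4]. If $L$ is planar, then $Z$ embeds in $S^2$. And $\dim Z=\operatorname{pcd}(L)$, by theorems of Bestvina and Davis.

We also use the classical characterizations. A one-dimensional locally connected continuum without local cut points is the Sierpiński curve if it embeds in $S^2$ [Wh]. It is the Menger curve if no nonempty open subset is planar [An].

**Proof of Theorem A.** If $W$ is affine, $Z$ is a sphere and $L$ is the boundary of a simplex. Both sides of each equivalence then fail. So assume that $W$ is non-affine.

Suppose $Z$ is one of the two curves. It is connected without local cut points, so $L$ is unseparable [Sw, Lemma 1.1]. It is not a circle, so $L$ is not a 3-cycle. Also $\operatorname{pcd}(L)=1$, and (V) holds by Theorem B. In the Sierpiński case $L$ is planar by Proposition 7.1. In the Menger case $L$ is non-planar, since $Z$ does not embed in $S^2$.

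Conversely, assume the conditions in (1) or in (2). In case (1), Lemma 8.1 gives (V), and planarity gives $\operatorname{pcd}(L)\le1$. In both cases, Theorem B and Proposition 6.2 show that $Z$ is a locally connected continuum without local cut points. It has more than one point, so its dimension is exactly 1. In case (1) it embeds in $S^2$, so it is the Sierpiński curve.

In case (2), $Z$ is not the Sierpiński curve, by Proposition 7.1. So it does not embed in $S^2$. We finish as in [KK]. By Claytor's theorem [Cl], a locally connected continuum without cut points that does not embed in $S^2$ contains a non-planar finite graph $G$. Here $G\ne Z$, since $Z$ has no local cut points.

Let $U\subseteq Z$ be open and nonempty, and let $h\in W$ have rank one. By minimality, some translate of $G$ misses $h^{-\infty}$, and some translate of $U$ contains $h^{+\infty}$. By north–south dynamics, $U$ contains a translate of $G$. So no nonempty open subset of $Z$ is planar, and $Z$ is the Menger curve. ∎

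**Reducible systems.** If $W$ has two infinite factors, then $Z=X*Y$ contains $X\times Y\times(0,1)$ as an open set. If $Z$ is one-dimensional and locally connected, then $X\times Y$ is zero-dimensional and locally connected, hence finite. So $Z$ has local cut points and is neither curve.

**Corollary 8.2 ([Sw, Conjecture 1.0]).** *Let $L$ be planar, and neither a simplex nor a circle. Then $Z$ is the Sierpiński curve if and only if $L$ is unseparable and is not a labelled wheel, that is, a cone over a circle with all spokes labelled 2.*

*Proof.* Necessity follows from [Sw, Lemma 1.1], since a labelled wheel gives circle boundary. For sufficiency, by Theorem A it is enough to show that $W$ is irreducible.

Suppose $S$ splits into two commuting non-spherical sets. By planarity, one of them is a nonadjacent pair, and the other spans a disjoint union of paths that is not a simplex. The pair, together with at most one further vertex, separates $L$. This contradicts unseparability.

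Suppose instead that $S\ne S_\infty$. The nerve of $S_\infty$ is unseparable and has a planar cone. So it embeds in a circle and must be a 3-cycle. Planarity then forces $|S\setminus S_\infty|=1$, so $L$ is a labelled wheel, which is excluded. ∎
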